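\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A short proof of the Liouville theorem]{A short proof of the Liouville theorem for the Chern--Simons--Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Dodson's Liouville theorem for the equivariant, self-dual Chern--Simons--Schr\"odinger equation. It rests on one virial estimate at the scale $r\sim\sqrt{R^2+|t|}$ and a first order equation for the mass in a disk. No modulation, spectral, compactness or threshold theory is used.
\end{abstract}
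\maketitle

\section{Introduction}
Fix an integer $m\geq 0$. We consider the self-dual Chern--Simons--Schr\"odinger equation
\begin{equation}\label{css}
i(\partial_t+iA_t[u])u+\partial_r^2u+\frac1r\partial_ru-\Big(\frac{m+A_\theta[u]}{r}\Big)^2u+|u|^2u=0,
\end{equation}
with potentials
\begin{equation}\label{potentials}
A_t[u]=-\int_r^\infty(m+A_\theta[u])|u|^2\frac{dr'}{r'},\qquad
A_\theta[u]=-\frac12\int_0^r|u|^2r'\,dr'.
\end{equation}
This is the model of Jackiw and Pi \cite{JP}, written in the Coulomb gauge for an equivariant field $\phi=u(t,r)e^{im\theta}$. We write $u\in H^1_m$ when $\phi\in H^1(\mathbb R^2)$. Integrals without limits are taken over $\mathbb R^2$, so that $\int f=2\pi\int_0^\infty f\,r\,dr$.

The mass and the energy, the latter in its self-dual form, are
\begin{equation}\label{energy}
M=\int|u|^2,\qquad E=\frac12\int|Du|^2,\qquad\text{where}\qquad
Du=\partial_ru-\frac{m+A_\theta[u]}{r}u.
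\end{equation}
Equation \eqref{css} is invariant under phase rotation and under the scaling $u\mapsto\lambda^{-1}u(\lambda^{-2}t,\lambda^{-1}r)$. It has the static solution
\begin{equation}\label{Q}
Q(r)=\sqrt8\,(m+1)\frac{r^m}{1+r^{2m+2}},
\end{equation}
called the soliton, whose energy is zero and whose mass is $8\pi(m+1)$. The only theorem about \eqref{css} on which we rely is the standard local theory.

\begin{theorem}[Local theory]\label{t:local}
Initial data in $H^1_m$ generate a unique maximal solution $u\in C(I;H^1_m)$, with $I$ an open interval. Its mass and energy are conserved. If $t_0$ is a finite endpoint of $I$, then $\|\nabla\phi(t)\|_{L^2}\to\infty$ as $t\to t_0$.
\end{theorem}
\begin{proof}
See Section 2 of \cite{LS} and Section 2 of \cite{KK}, in particular Proposition 2.10 in the arXiv version of \cite{KK}.
\end{proof}

The soliton governs the long time behavior. Liu and Smith \cite{LS} proved scattering when $M<8\pi(m+1)$. Li and Liu \cite{LL} showed that, up to symmetries, a non-scattering $H^1_m$ solution with $M=8\pi(m+1)$ is $Q$ or its pseudoconformal transform. For arbitrary mass, Kim, Kwon and Oh \cite{KKO} proved soliton resolution at a finite blowup time, and also at infinite time if $ru\in L^2$. Without that weighted assumption, Dodson \cite{D} obtained the following analogue of the Liouville theorem of Martel and Merle \cite{MM} for the critical generalized KdV equation.

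\begin{theorem}[Liouville theorem]\label{t:main}
Let $u$ be a nonzero $H^1_m$ solution of \eqref{css} whose maximal interval $I$ is a half-line or $\mathbb R$. Assume that
\begin{equation}\label{tight}
\lim_{L\to\infty}\ \sup_{t\in I}\int_{|x|\geq L}|u(t)|^2\,dx=0.
\end{equation}
Then $u(t,r)=e^{i\gamma}\lambda^{-1}Q(r/\lambda)$ for some constants $\lambda>0$ and $\gamma\in\mathbb R$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{t:main}. The paper \cite{D} works with $m\geq1$; the argument here includes $m=0$.

The difficulty is that \eqref{tight} localizes the mass but not the energy, so the errors in a truncated virial identity are not obviously small. In \cite{D} they are controlled by writing $u$ as a modulated soliton plus a remainder, and applying the nonlinear coercivity estimate of \cite{KKO} and $L^4_{t,x}$ perturbation theory. Finite time blowup is excluded there by classifying the blowup solutions of minimal mass. Once $M=8\pi(m+1)$ is known one could instead quote \cite{LL}, where the kinetic energy is localized using almost periodicity, the linearized operator, and the method of incoming and outgoing waves of \cite{KLVZ}.

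We avoid all of this by keeping the virial identity in self-dual form. Every error term then contains a factor $Du$, and can be absorbed by completing a square. The result is that every $H^1_m$ solution satisfies, for $R\geq1$ and $t_1<t_2$ in $I$,
\begin{equation}\label{key}
\int_{t_1}^{t_2}\!\!\int\frac{R^2+|t|}{(R^2+|t|+r^2)^{3/2}}\,|Du|^2\,dx\,dt
\leq\sqrt{2E}\,\big(\omega(t_1)+\omega(t_2)\big)+\frac{C(m,M)}{R},
\end{equation}
where
\begin{equation}\label{omega}
\omega(t)=\Big(\int\frac{r^2}{1+|t|+r^2}\,|u(t)|^2\,dx\Big)^{1/2}.
\end{equation}
If $\omega$ tends to zero at both ends of $I$, we may multiply by $R$ and let $R\to\infty$ to find $2E|I|\leq C(m,M)$. Hence $E=0$. At an infinite end, $\omega\to0$ is immediate from \eqref{tight}, so nothing more is needed when $I=\mathbb R$.

The paper is organized as follows. Section 2 proves \eqref{key} and deduces that $M\leq8\pi(m+1)$. Section 3 shows that, under this bound, all of the mass reaches the origin at a finite end of $I$, so that $\omega\to0$ there as well. Section 4 concludes.

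\begin{remark}
Several ideas are borrowed. Bounding the mass by a virial argument, treating finite time blowup separately, and finishing with a bound on $\int E\,dt$ all follow \cite{D}. Morawetz multipliers with a time-dependent scale go back to Nakanishi \cite{N1,N2}; see also the propagation estimates of Liu and Soffer \cite{LSo}. Absorbing localization errors at a cost depending only on the mass is in the spirit of Ogawa and Tsutsumi \cite{OT}, and \eqref{banica} is the self-dual version of an inequality of Banica \cite{B}. When $Du=0$, Lemma \ref{l:ode} is the radial Pohozaev identity for Liouville's equation; compare \cite{CL}. What we add is the estimate \eqref{key}, and the observation that it and Lemma \ref{l:ode} suffice.
\end{remark}

\section{Excluding mass above the soliton}
We first show that a localized solution cannot be heavier than $Q$.

\begin{theorem}\label{t:mass}
Under the hypotheses of Theorem \ref{t:main}, $M\leq8\pi(m+1)$.
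\end{theorem}

The proof uses two facts, neither of which requires \eqref{tight}. Both will be used again later. Write
\[
\rho=|u|^2,\qquad b=m+A_\theta[u],\qquad\text{so that}\qquad
b_r=-\frac{r\rho}{2},\qquad |b|\leq m+\frac{M}{4\pi}.
\]
Since $b$ is real,
\begin{equation}\label{reim}
\Re(\bar uDu)=\frac{\rho_r}{2}-\frac{b\rho}{r},\qquad
\Im(\bar uDu)=\Im(\bar uu_r).
\end{equation}

\begin{proposition}[Virial estimate]\label{p:virial}
Every $H^1_m$ solution of \eqref{css} satisfies \eqref{key}.
\end{proposition}

\begin{proof}
\emph{Step 1: the identity.} For a constant $\tau>0$, let
\[
\psi=(\tau+r^2)^{-1/2},\qquad a=r\psi,\qquad g=a'+\psi.
\]
Then $\psi'=-r\psi^3$, $a'=\tau\psi^3$ and $g'=(1+3\tau\psi^2)\psi'$. We claim that
\begin{equation}\label{virial}
\frac{d}{dt}\int a\Im(\bar uu_r)=2\int a'|Du|^2+\int(g'+2b\psi')\Re(\bar uDu).
\end{equation}

The field $\phi$ solves $i\phi_t+\Delta\phi=W\phi$, where
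\begin{equation}\label{W}
W=A_t+\frac{b^2-m^2}{r^2}-\rho,\qquad
W_r=-\frac{2(b^2-m^2)}{r^3}-\rho_r.
\end{equation}
In the second formula, $\partial_rA_t=b\rho/r$ has cancelled against $2bb_r/r^2$. The vector field $X=\psi x$ is smooth and bounded, has bounded derivatives, and has divergence $g$. The usual Morawetz identity for $i\phi_t+\Delta\phi=F$ reads
\[
\frac{d}{dt}\Im\int\bar\phi\,X\cdot\nabla\phi
=\int2\,\partial_jX_k\Re(\partial_j\bar\phi\,\partial_k\phi)+\frac12\nabla g\cdot\nabla|\phi|^2
+\Re\big[\bar F(2X\cdot\nabla\phi+g\phi)\big].
\]
By mollification in $x$, it holds whenever $\phi\in C_tH^1$ and $F\in L^\infty_{t,\mathrm{loc}}L^2$. This covers $F=W\phi$, because Hardy's inequalities in the variable $r^2$ give
\[
\|r^{-2}A_\theta\|_{L^3}+\|W\|_{L^3}\lesssim_{m,M}\|u\|_{L^6}^2.
\]
The term containing $F$ is $\int Wr^{-1}(ra\rho)_r=-\int a\rho W_r$. Using \eqref{W} and $\int a\rho\rho_r=-\frac12\int g\rho^2$, we obtain
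\begin{equation}\label{raw}
\begin{aligned}
\frac{d}{dt}\int a\Im(\bar uu_r)
&=\int2a'|u_r|^2+2\psi\frac{m^2\rho}{r^2}+\frac12g'\rho_r-a\rho W_r\\
&=\int2a'|u_r|^2+2\psi\frac{b^2\rho}{r^2}+\frac12g'\rho_r-\frac12g\rho^2.
\end{aligned}
\end{equation}
On the other hand, \eqref{reim} and $r\psi'=a'-\psi$ give
\begin{align*}
2a'|Du|^2&=2a'|u_r|^2-2a'\frac{b\rho_r}{r}+2a'\frac{b^2\rho}{r^2},\\
(g'+2b\psi')\Re(\bar uDu)&=\frac12g'\rho_r-g'\frac{b\rho}{r}+(a'-\psi)\Big(\frac{b\rho_r}{r}-\frac{2b^2\rho}{r^2}\Big),\\
\frac1r(gb\rho)_r&=g'\frac{b\rho}{r}-\frac12g\rho^2+(a'+\psi)\frac{b\rho_r}{r}.
\end{align*}
These three lines add up to the last integrand in \eqref{raw}, and the third has integral zero. This proves \eqref{virial}. The boundary terms we have dropped are multiples of $ra\rho W$, $ra\rho^2$ and $gb\rho$. Each belongs to $L^1(dr/r)$, and so tends to zero along suitable sequences $r\to0$ and $r\to\infty$.

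\medskip
\emph{Step 2: completing the square.} Now take $\tau=R^2+|t|$ and set $V(t)=\int a\Im(\bar uDu)$. Since $R\geq1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{banica}
|V(t)|\leq\sqrt{2E}\,\omega(t).
\end{equation}
The function $V$ is locally Lipschitz. Its derivative is the right side of \eqref{virial} plus $\int\partial_ta\,\Im(\bar uDu)$. We have $|\partial_ta|=\frac12r\psi^3$ and $\tau\psi^2\leq1$, so
\[
|g'+2b\psi'|+|\partial_ta|\leq Kr\psi^3,\qquad K=5+2m+\frac{M}{2\pi}.
\]
Moreover,
\[
Kr\psi^3|u||Du|\leq\tau\psi^3|Du|^2+\frac{K^2r^2\psi^3}{4\tau}|u|^2,
\qquad r^2\psi^3\leq\tau^{-1/2}.
\]
Therefore, for almost every $t$,
\begin{equation}\label{monotone}
V'(t)\geq\int\tau\psi^3|Du|^2-\frac{K^2M}{4\tau^{3/2}}.
\end{equation}
Integrate over $[t_1,t_2]$, and use \eqref{banica} and $\int_{\mathbb R}\tau^{-3/2}dt=4/R$. This gives \eqref{key} with $C(m,M)=K^2M$.
\end{proof}

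The second fact is that the mass in a disk nearly solves a logistic equation in $\log r$. Set
\[
\nu(r)=-A_\theta[u](r)=\frac1{4\pi}\int_{|x|\leq r}|u|^2\,dx,\qquad N=2m+2.
\]
Thus $\nu$ is nondecreasing, $\nu(\infty)=M/4\pi$, and the mass of the soliton is $4\pi N$.

\begin{lemma}\label{l:ode}
For every $u\in H^1_m$ and $r>0$,
\begin{equation}\label{ode}
\big|r\nu_r-\nu(N-\nu)\big|\leq\frac{r\sqrt M}{2\pi}\,\|Du\|_{L^2(|x|\leq r)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=r\nu_r-\nu(N-\nu)=\frac12r^2\rho-\nu(N-\nu)$, which is locally absolutely continuous on $(0,\infty)$. Since $N-2\nu=2b+2$, \eqref{reim} gives
\[
h_r=r\rho+\frac12r^2\rho_r-(b+1)r\rho=r^2\Re(\bar uDu).
\]
Also $h\to0$ along a sequence $r\to0$, because $r^2\rho\in L^1(dr/r)$. Integrate from $0$ to $r$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mass}]
Suppose that $M>4\pi N$. By \eqref{tight}, there are $L,\delta>0$ such that $\nu(t,L)\geq N+\delta$ for all $t\in I$. As $\nu_r\geq0$, the left side of \eqref{ode} at $r=L$ is at least $\delta^2$. So $\|Du(t)\|_{L^2(|x|\leq L)}$ is bounded below by a positive constant on $I$. Now \eqref{key} with $R=1$, together with $\omega\leq\sqrt M$, implies
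\[
\int_I\frac{1+|t|}{(1+|t|+L^2)^{3/2}}\,dt<\infty.
\]
This is false, since $I$ contains a half-line.
\end{proof}

\section{Concentration for finite time blowup solutions}
Next we show that a solution no heavier than $Q$ leaves no mass behind when it blows up. This also follows from \cite{LS,LL} or from \cite{KKO}, but Lemma \ref{l:ode} gives a direct proof.

\begin{theorem}\label{t:blowup}
Let $u$ be a maximal $H^1_m$ solution with $M\leq8\pi(m+1)$, and let $t_0$ be a finite endpoint of $I$. Then for every $L>0$,
\begin{equation}\label{concentration}
\lim_{t\to t_0}\int_{|x|\geq L}|u(t)|^2\,dx=0.
\end{equation}
\end{theorem}

\begin{proof}
Constants in this proof depend only on $m$, $M$ and $E$. Let $G=\|\nabla\phi(t)\|_{L^2}$ and $s=G^{-1/2}$. By Theorem \ref{t:local}, $G\to\infty$ and $s\to0$ as $t\to t_0$.

First, some mass concentrates, as for the nonlinear Schr\"odinger equation \cite{MT}. We have $\nu\leq N$ by hypothesis, and $\nu(r)\lesssim r\|u\|_{L^4}^2\lesssim rG$ by the H\"older and Gagliardo--Nirenberg inequalities. Use the second bound for $r\leq s$ and the first for $r\geq s$. By Plancherel's theorem,
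\[
G=\|(\partial_1+i\partial_2)\phi\|_{L^2}
=\Big\|u_r-\frac mru\Big\|_{L^2}
=\Big\|Du-\frac\nu ru\Big\|_{L^2}
\lesssim1+G\,\nu(s)^{1/2}+G^{1/2}.
\]
Hence $\nu(s)\geq c>0$ for $t$ close to $t_0$.

Now take $t$ so close to $t_0$ that also $s<L$. For $s\leq r\leq L$ we have $c\leq\nu(r)\leq\nu(L)\leq N$, so Lemma \ref{l:ode} gives
\[
c\,(N-\nu(L))\leq\nu(N-\nu)\leq r\nu_r+Cr.
\]
Integrating over $[s,L]$ against $dr/r$,
\[
c\,(N-\nu(L))\log\frac Ls\leq N+CL.
\]
Since $s\to0$, we conclude that $\int_{|x|\geq L}|u|^2\leq4\pi(N-\nu(L))\to0$.
\end{proof}

\section{Proof of the Liouville theorem}
It remains to send $R\to\infty$ in the virial estimate.

\begin{proof}[Proof of Theorem \ref{t:main}]
For every $L>0$,
\[
\omega(t)^2\leq\frac{L^2M}{1+|t|}+\int_{|x|\geq L}|u(t)|^2\,dx.
\]
It follows that $\omega\to0$ at both ends of $I$. At an infinite end, let $|t|\to\infty$ and then $L\to\infty$, using \eqref{tight}. At a finite end $t_0$, let $t\to t_0$ and then $L\to0$, using Theorems \ref{t:mass} and \ref{t:blowup}.

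Let $t_1$ and $t_2$ tend to the ends of $I$ in \eqref{key}, and multiply by $R$. For all $R\geq1$ we get
\[
\int_I\int\frac{R\,(R^2+|t|)}{(R^2+|t|+r^2)^{3/2}}\,|Du|^2\,dx\,dt\leq C(m,M).
\]
The weight tends to $1$ pointwise as $R\to\infty$. By Fatou's lemma, $\int_I2E\,dt\leq C(m,M)$. Since $I$ is unbounded and the energy is conserved, $E=0$.

Finally, fix $t\in I$. The equation $Du=0$ says that $u_r=(b/r)u$ with $b$ real and continuous. As $u$ is not identically zero, it has constant phase $e^{i\gamma}$ and no zeros on $(0,\infty)$. Thus $\nu>0$ and $\nu_r>0$. Lemma \ref{l:ode} becomes $r\nu_r=\nu(N-\nu)$, so $0<\nu<N$, and for some $\lambda>0$,
\[
\nu(r)=\frac{N(r/\lambda)^N}{1+(r/\lambda)^N},\qquad
|u|^2=\frac{2\nu_r}{r}=\frac1{\lambda^2}Q\Big(\frac r\lambda\Big)^2.
\]
So $u$ agrees at time $t$ with the static solution $e^{i\gamma}\lambda^{-1}Q(r/\lambda)$. By uniqueness, the two agree at all times.
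\end{proof}

\begin{remark}
When $I=\mathbb R$, the proof uses \eqref{tight} only to find sequences $t_n^\pm\to\pm\infty$ with $\omega(t_n^\pm)\to0$. Thus every global $H^1_m$ solution, other than zero and the solitons, has $\liminf\omega(t)>0$ in at least one time direction. In that direction a fixed amount of mass stays in a region $|x|\gtrsim|t|^{1/2}$.
\end{remark}

\end{document}
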